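# A Topological Banach–Stone Theorem for Spaces of Probability Measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ and $L$ be compact spaces, and let $P(K)$ be the space of Radon probability measures on $K$ with the weak topology. It is proved that if $P(K)$ has no points of character at most $\omega_1$, then every homeomorphism of $P(K)$ onto $P(L)$ maps $K$ onto $L$. The bound $\omega_1$ is sharp. The same conclusion is obtained for all compact $F$-spaces without isolated points, in particular, for $\beta\omega\setminus\omega$. It follows that a homogeneous space $P(K)$ has character at most $\omega_1$. Conditions are found under which $\beta P(X)$ determines $\beta X$.

## 1. Introduction

A Tychonoff space $X$ lies in the space $P(X)$ of Radon probability measures as the set of extreme points. Thus $X$ can be recovered from the topology and the convex structure of $P(X)$; for compact spaces, this is a form of the Banach–Stone theorem. Answering a question of Bogachev, Reznichenko [13] proved that $\beta P(X)=P(\beta X)$ precisely when $P(X)$ is pseudocompact. For this equality, it suffices that $\beta P(X)$ be merely homeomorphic to $P(L)$ for some compact space $L$. These results do not say which $L$ can occur, or how much of the convex structure is encoded in the topology. We are led to the basic question in the topological classification of spaces of measures.

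**Problem 1.1.** For which compact spaces $K$ does the topological space $P(K)$ determine $K$?

For small spaces, almost everything may be lost. By Keller's theorem [11], $P(K)$ is a Hilbert cube for every infinite metrizable compact space $K$. By a theorem of Fedorchuk, $P(K^{\omega_1})$ is homeomorphic to $[0,1]^{\omega_1}$ for every metrizable compact space $K$ with at least two points (see [8]).

The behavior changes at $\omega_2$, as was discovered by Ditor and Haydon [6] and Shchepin [14]. Homeomorphisms of $P(K^\tau)$ for metrizable $K$ and $\tau>\omega_1$ were studied by Smurov [15], and we claim no novelty for such powers. Avilés and Kalenda [3] introduced fiber orders and used them to distinguish the spaces $P(K)$ for many scattered spaces $K$ (see also [2]). Surveys of the topology of $P(K)$ are given in [8] and [12].

The classification results just mentioned rely on a special structure of $K$, which makes it possible to compute its projections onto smaller spaces. We show that no structure is needed. As soon as all points of $P(K)$ have character greater than $\omega_1$, the set of Dirac measures is a topological invariant (Theorem 1.2). All proofs are carried out in ZFC.

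### 1.1. Notation, Definitions, and Conventions

All spaces are nonempty and Tychonoff. Measures are finite and Radon, and they are nonnegative unless written as differences. We identify $x\in X$ with the Dirac measure $\delta_x$. We write $s(f)$ for $\int f\,ds$ and $\pi s$ for the image of a measure $s$ under a mapping $\pi$. We often use the fact that measures lift along continuous surjections of compact spaces. A *coupling* of two measures is a measure on the product with these marginals.

For compact $X$, the space of its nonempty closed subsets with the Vietoris topology is denoted by $\exp X$. The character and the $\pi$-character of a point are denoted by $\chi(x,X)$ and $\pi\chi(x,X)$. A compact space is an *$F$-space* if disjoint cozero sets in it have disjoint closures.

We say that a compact space $K$ is *$P$-rigid* if, for every compact space $L$, every homeomorphism of $P(K)$ onto $P(L)$ maps $K$ onto $L$. For such $K$, the spaces $P(K)$ and $P(L)$ are homeomorphic if and only if $K$ and $L$ are.

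### 1.2. Main Results

The following statements are proved in Section 6.

**Theorem 1.2.** *Let $K$ be a compact space such that $\chi(\mu,P(K))>\omega_1$ for all $\mu\in P(K)$. Then $K$ is $P$-rigid.*

**Theorem 1.3.** *Every compact $F$-space without isolated points is $P$-rigid.*

The hypothesis of Theorem 1.2 follows from a simple condition on $K$ itself.

**Corollary 1.4.** *A compact space $K$ is $P$-rigid if $\pi\chi(x,K)>\omega_1$ for all $x\in K$. In particular, the following spaces are $P$-rigid:*

1. *products of more than $\omega_1$ compact spaces, each with at least two points;*
2. *compact groups of weight greater than $\omega_1$.*

Theorem 1.2 also shows how far the homogeneity of the Hilbert cube can extend to spaces of measures.

**Corollary 1.5.** *If $K$ is compact and $P(K)$ is topologically homogeneous, then all points of $P(K)$, and hence of $K$, have character at most $\omega_1$.*

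Together with Reznichenko's theorem, these results apply to noncompact spaces.

**Corollary 1.6.** *Suppose that $P(X)$ is pseudocompact and $\beta X$ is $P$-rigid.*

1. *For compact $L$, the space $\beta P(X)$ is homeomorphic to $P(L)$ if and only if $L$ is homeomorphic to $\beta X$.*
2. *For any space $Y$, every homeomorphism of $P(X)$ onto $P(Y)$ maps $X$ onto $Y$.*

Let us describe the proof of Theorem 1.2. A homeomorphism $h\colon P(K)\to P(L)$ commutes with many projections. We take two of them, one onto a metrizable space and one onto a space of weight at most $\omega_1$, and study the limits of fibers of their diagonal product. If $h(\delta_x)$ is not a Dirac measure, then cutting it into two parts decomposes these limits into products. On the side of $K$, however, the fibers are governed by sets of couplings, and we prove that such sets are indecomposable.

Several ideas come from earlier work. Commutation with projections is Shchepin's spectral theorem [14], which we use in the language of elementary submodels (see [4]). The use of squares of projections above $\omega_1$ also goes back to [14]. Limits of fibers were considered by Ditor [5]. The contrast between an indecomposable structure over a Dirac measure and a product over other measures appears, for fiber orders of scattered spaces, in [3] and [2]. The main new steps are the choice of a generic fiber, which replaces the product structure of $K^\tau$ (Section 4), and the indecomposability theorem for couplings of arbitrary measures (Section 5).

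### 1.3. Examples of Spaces That Are and Are Not $P$-Rigid

**Example 1.7.** The spaces $P(\{0,1\}^{\omega_1})$ and $P([0,1]^{\omega_1})$ are both homeomorphic to $[0,1]^{\omega_1}$. This cube is homogeneous, and all its points have character $\omega_1$. Hence the bounds in Theorem 1.2 and Corollaries 1.4 and 1.5 are sharp.

**Example 1.8.** If $X$ is locally compact, $\sigma$-compact, and not compact, then $\beta X\setminus X$ is a compact $F$-space without isolated points (see [9, 14.27 and 9.6]). By Theorem 1.3, it is $P$-rigid. The spectrum of $L_\infty[0,1]$ is $P$-rigid for the same reason. Under CH, the space $\beta\omega\setminus\omega$ has weight $\omega_1$, so Theorem 1.2 does not apply to it.

**Example 1.9.** Let $X$ be obtained by removing a point from $[0,1]^\tau$, where $\tau>\omega_1$. Then $\beta X=[0,1]^\tau$ by [10], and $P(X)$ is pseudocompact by [13]. Thus Corollary 1.6 applies to $X$.

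**Example 1.10.** For arbitrary connected compact spaces $X$ and $Y$, the spaces $P(X\times\{0,1\}^{\omega_2})$ and $P(Y\times\{0,1\}^{\omega_2})$ are homeomorphic if and only if $X$ and $Y$ are. Indeed, it suffices to apply Corollary 1.4 and compare components.

**Problem 1.11.** Suppose that compact spaces $K$ and $L$ have no points of character at most $\omega_1$ and that $P(K)$ is homeomorphic to $P(L)$. Is $K$ homeomorphic to $L$?

## 2. Limit Fibers

Let $q\colon Z\to Y$ be a continuous mapping of compact spaces. A *fiber* of $q$ is a nonempty preimage of a point. A *limit fiber* is an element of the closure in $\exp Z$ of the family of fibers. Every limit fiber lies in a single fiber and, by Zorn's lemma, contains a minimal limit fiber. If $Z$ is convex and $q$ is affine, then all limit fibers are convex.

**Lemma 2.1.** *Let $Q\subset Z$. If $H$ is a limit of fibers meeting $\overline Q$, then $H$ contains a limit of fibers meeting $Q$.*

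*Proof.* Let $W\supset H$ be open. The union of the fibers contained in $W$ is open and meets $\overline Q$. Hence $W$ contains a fiber $J_W$ meeting $Q$. Every cluster point of the net $(J_W)$ is contained in $H$. ∎

Let $X$ be compact, and let $\Gamma=\{(C,x)\in\exp X\times X:x\in C\}$. For a measure $\rho$ on $\exp X$, we denote by $D(\rho)$ the set of second marginals of those measures on $\Gamma$ whose first marginal is $\rho$. This is a nonempty compact convex set of measures on $X$, and
$$D\Bigl(\sum_{j=1}^n c_j\delta_{C_j}\Bigr)=\sum_{j=1}^n c_jP(C_j).$$

**Lemma 2.2.** *For $f\in C(X)$, we have*
$$\max_{d\in D(\rho)}d(f)=\int\max_Cf\,d\rho(C).\tag{2.1}$$
*The mapping $\rho\mapsto D(\rho)$ is Vietoris continuous on bounded sets of measures.*

*Proof.* The inequality $\le$ is clear. To obtain equality, lift $\rho$ to the closed set $\{(C,x)\in\Gamma:f(x)=\max_Cf\}$. If $\rho_i\to\rho$, then every cluster point of the net $(D(\rho_i))$ is a compact convex set with support function (2.1). Hence it equals $D(\rho)$. ∎

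Let $\pi\colon X\to Y$ be a continuous surjection of compact spaces. We denote by $X^\natural$ the set of points of $X$ having no neighborhood with nowhere dense image. This set is closed, and every compact set disjoint from it has a neighborhood with nowhere dense image.

**Lemma 2.3.** *Suppose that $Y$ has no isolated points.*

1. *If $F\subset X$ is closed, then $\operatorname{Int}\pi(F)\subset\pi(F\cap X^\natural)$. In particular, $\pi(X^\natural)=Y$, and every nonempty open subset of $X^\natural$ has infinite image.*
2. *For the induced mapping $P(X)\to P(Y)$, we have $P(X)^\natural=P(X^\natural)$.*

*Proof.* (1) Let $y\in\operatorname{Int}\pi(F)$. Suppose that $F\cap\pi^{-1}(y)$ misses $X^\natural$, and choose an open neighborhood $W$ of this set with nowhere dense image. For all $y'$ near $y$, the set $F\cap\pi^{-1}(y')$ is nonempty and lies in $W$. So $\pi(W)$ is a neighborhood of $y$, a contradiction.

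(2) Let $s=\sum_{j=1}^n c_j\delta_{x_j}\in P(X^\natural)$. Every neighborhood of $s$ contains a set $(1-\varepsilon)\sum c_jP(F_j)+\varepsilon P(X)$, where $F_j$ is a closed neighborhood of $x_j$. Choose disjoint nonempty open sets $T_j\subset\pi(F_j)$. The image of the neighborhood contains the nonempty open set
$$\{\nu\in P(Y):\nu(T_j)>(1-\varepsilon)c_j\text{ for all }j\}.$$
Since $P(X)^\natural$ is closed, it contains $P(X^\natural)$.

If $s\notin P(X^\natural)$, then $s(W)>\varepsilon>0$ for some open set $W$ with nowhere dense image. The neighborhood $\{s':s'(W)>\varepsilon\}$ of $s$ is mapped into the closed nowhere dense set $\{\nu:\nu(\overline{\pi(W)})\ge\varepsilon\}$. ∎

## 3. Projections Associated with a Homeomorphism

From now on, $K$ and $L$ are compact spaces and $h\colon P(K)\to P(L)$ is a homeomorphism. We write $\tilde s=h(s)$. Convexity in $P(K)$ always refers to its own convex structure.

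Fix a sufficiently large regular cardinal $\theta$. A *model* is an elementary submodel of $H(\theta)$ containing $K$, $L$, and $h$. Let $M$ be a model, and let $X\in\{K,L\}$. Identifying the points not separated by $C(X)\cap M$, we obtain a quotient mapping $\pi_M\colon X\to X_M$ onto a compact space of weight at most $|M|$. The fiber containing $x$ is denoted by $[x]_M$.

By the Stone–Weierstrass theorem, $C(X)\cap M$ induces a dense subset of $C(X_M)$. The cozero sets of functions in $C(X)\cap M$ are called *$M$-basic*. We identify them with their images in $X_M$, which form a base closed under finite unions. By elementarity, if $X$ has no isolated points, then neither does $X_M$.

By elementarity and the Stone–Weierstrass theorem, each function in $C(P(X))\cap M$ is a uniform limit of polynomials in the functions $s\mapsto s(f)$ with $f\in C(X)\cap M$. Hence $\pi_Ms=\pi_Ms'$ if and only if $s$ and $s'$ are not separated by $C(P(X))\cap M$. Since $h\in M$, there is a homeomorphism
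$$h_M\colon P(K_M)\to P(L_M),\qquad h_M(\pi_Ms)=\pi_M\tilde s.$$

Now let $M$ and $N$ be models such that $M_0=M\cap N$ is a countable model. We abbreviate the subscript $M_0$ to $0$. On both $K$ and $L$, we use the notation
$$p(x)=(\pi_Mx,\pi_Nx)\ \text{ for points},\qquad q(s)=(\pi_Ms,\pi_Ns)\ \text{ for measures}.$$
Thus $ps$ is a coupling of the two measures in $q(s)$, which we call the *marginals* of $s$. The mapping $\pi_0$ factors through both $\pi_M$ and $\pi_N$. The homeomorphism $h$ preserves fibers and limit fibers of $q$. Unless another mapping is specified, these terms refer to $q$.

Let $L_0=A\cup B$ be a Borel partition. For a measure $\nu$ on $L$, $L_M$, or $L_N$, we denote by $\nu|_A$ its restriction to the preimage of $A$. Fix $\mu\in P(L_0)$ and set
$$\Phi=\{s\in P(K):\pi_0\tilde s=\mu\},\qquad s*s'=h^{-1}(\tilde s|_A+\tilde s'|_B)\quad(s,s'\in\Phi).$$

**Lemma 3.1.**

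1. *Let $H_1,H_2\subset P(K)$ be limit fibers, and let $\pi_0h(H_k)=\{\mu_k\}$. Suppose that $\mu_1(\partial A)=\mu_2(\partial A)=0$, that $c_1,c_2>0$, and that $c_1\mu_1(A)+c_2\mu_2(B)=1$. Then $h^{-1}\bigl(c_1h(H_1)|_A+c_2h(H_2)|_B\bigr)$ is a limit fiber.*
2. *For every Borel partition, the operation $*$ is continuous on $\Phi\times\Phi$. If $H,H'\subset\Phi$ are limit fibers, then so is $H*H'$, and $H*H=H$.*

*Proof.* (1) Let $\Theta(s,s')$ be the preimage under $h$ of the normalization of $c_1\tilde s|_A+c_2\tilde s'|_B$. By the portmanteau theorem, $\Theta$ is defined near $H_1\times H_2$ and is continuous at each point of this set.

A fiber of $q$ in $P(L)$ consists of all sums of a measure over $A$ with prescribed marginals and a measure over $B$ with prescribed marginals. Therefore, $\Theta$ maps a product of two fibers onto a fiber. If $J_i\to H_1$ and $J_i'\to H_2$ are nets of fibers, then $\Theta(J_i\times J_i')\to\Theta(H_1\times H_2)$, as required.

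(2) If $\mu(\partial A)=0$, apply the preceding argument with $c_1=c_2=1$. The equality $H*H=H$ follows from $\Theta(J_i\times J_i)=J_i$. In general, choose Borel sets $A_n$ with $\mu(\partial A_n)=0$ and $\mu(A_n\triangle A)\to0$. Then $\tilde s|_{A_n}\to\tilde s|_A$ in norm, uniformly in $s\in\Phi$. All the assertions pass to the limit, because the family of limit fibers is closed. ∎

Let $J\subset\Phi$ be a fiber. A nonempty set $H\subset J$ is said to be *$A$-determined* if $H*J=H$, and *$B$-determined* if $J*H=H$. Thus membership in an $A$-determined set depends only on $\tilde s|_A$. By Lemma 3.1, $J$ is the product of its parts over $A$ and $B$, and its limit fibers are rectangles. This gives the following facts.

* **(D1)** Every $A$-determined subset of $J$ meets every $B$-determined one.
* **(D2)** The only set that is both $A$-determined and $B$-determined is $J$.
* **(D3)** A limit fiber containing an $A$-determined set is $A$-determined, and likewise for $B$.
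* **(D4)** If $H\subset J$ is a limit fiber, then $H*J$ and $J*H$ are limit fibers, hence convex, and their intersection is $H$.

The next lemma is a measurable version of the fact that a half-space is not the intersection of two strictly larger closed convex sets.

**Lemma 3.2.** *Let $(\Omega,\gamma)$ be a probability space, and let $s\mapsto\varphi_s$ be an affine mapping of $J$ into the positive cone of $L_1(\gamma)$. Set*
$$H(\varphi)=\{s\in J:\varphi_s\ge\varphi\}.$$
*Suppose that $o\in J$ and that $H(\varphi)$ is a limit fiber whenever $0\le\varphi\le\varphi_o$. Then there is a measurable partition $\Omega=W_A\cup W_B$ such that $H(\varphi_o1_{W_A})$ is $A$-determined and $H(\varphi_o1_{W_B})$ is $B$-determined.*

*Proof.* Let $H=H(\varphi_o)$, $s_1\in H*J$, and $s_2\in J*H$. We claim that the functions $d_k=\varphi_o-\varphi_{s_k}$, $k=1,2$, cannot both be positive on a set of positive measure.

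Otherwise, there are numbers $a_k>0$ and a set $W$ of positive measure on which $a_k\le d_k\le\frac54a_k$. Take $\varepsilon>0$ so small that $t_k=\varepsilon/a_k\le\frac16$ for $k=1,2$. Set
$$H'=H\bigl((\varphi_o-\tfrac32\varepsilon)1_W\bigr),\qquad s=o+t_1(s_1-o)+t_2(s_2-o).$$
Then $H'$ is a limit fiber containing $H$. We have
$$s=(1-t_1)s'+t_1s_1,\qquad\text{where }s'=o+\frac{t_2}{1-t_1}(s_2-o).$$
On $W$, we have $\varphi_o-\varphi_{s'}\le\frac32\varepsilon$, so $s'\in H'$. Both $s'$ and $s_1$ lie in the convex set $H'*J$, and hence so does $s$. Similarly, $s\in J*H'$. By (D4), $s\in H'$. But $\varphi_o-\varphi_s\ge2\varepsilon$ on $W$. This proves the claim.

Let $W_B$ be the essential union of the sets $\{\varphi_s<\varphi_o\}$ over $s\in H*J$, and let $W_A$ be its complement. Then $H*J\subset H(\varphi_o1_{W_A})$. By the claim, $J*H\subset H(\varphi_o1_{W_B})$. It remains to apply (D3). ∎

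## 4. A Generic Fiber

In this section and the next, we assume that all points of $P(K)$ have character greater than $\omega_1$ and that $h(K)\not\subset L$. The first assumption holds for $P(L)$ as well. The Dirac measure at an isolated point has countable character, so $K$ and $L$ have no isolated points.

Let $(N_\alpha)_{\alpha<\omega_1}$ be a continuous increasing chain of countable models with $N_\alpha\in N_{\alpha+1}$, and let $N$ be its union. Let $M$ be a countable model having this chain as an element. Then $M_0=M\cap N=N_{M\cap\omega_1}$. Thus $M_0$ is a countable model, and
$$M_0\in N\in M.$$

By elementarity, there are $x\in K\cap M_0$ and $f\in C(L)\cap M_0$ such that $f$ is nonconstant on the support of $h(\delta_x)$. Hence the open set of those $t\in K_0$ for which $h_0(\delta_t)$ is not a Dirac measure is nonempty.

Call a family $\mathcal V$ of $N$-basic subsets of $K$ *dense* if every nonempty $N$-basic set contains a nonempty member of $\mathcal V$. If $\mathcal V\in M$ is dense, then, by elementarity, the members of $\mathcal V\cap M$ are $M_0$-basic and their union is dense in $K_0$. By the Baire theorem, we can fix $t\in K_0$ with the following properties, where $G=\pi_0^{-1}(t)$.

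* **(G1)** The measure $\mu=h_0(\delta_t)$ is not a Dirac measure.
* **(G2)** Every dense family $\mathcal V\in M$ has a member $V\in M_0$ containing $G$.

We use the notation of Section 3 for this $\mu$, so that $\Phi=P(G)$. The sets $K^\natural$ and $L^\natural$ are taken with respect to $\pi_0$. By Lemma 2.3(2),
$$h(P(K^\natural))=P(L^\natural).\tag{4.1}$$
We set
$$G^\natural=G\cap K^\natural,\qquad\Lambda=P(G^\natural),\qquad G_M=\pi_M(G),\qquad E=\pi_N(G^\natural).$$
Then $h(\Lambda)=\{\nu\in P(L^\natural):\pi_0\nu=\mu\}$. In particular, $h(\Lambda)$ is convex.

**Lemma 4.1.**

1. *The sets $\pi_M([x]_N)$ converge to $G_M$ in $\exp K_M$ as $\pi_0x\to t$.*
2. *We have $p(G^\natural)=G_M\times E$. Consequently, $q(\Lambda)=\pi_M(\Phi)\times\pi_N(\Lambda)$, and the same equality holds for $h(\Lambda)$ and $h(\Phi)$.*

*Proof.* (1) Let $f\in C(K)\cap M$. The function $f^N(x)=\max_{[x]_N}f$ is bounded and upper semicontinuous as a function on $K_N$. Hence, for every rational $\varepsilon>0$, the $N$-basic sets on which its oscillation is less than $\varepsilon$ form a dense family. This family belongs to $M$.

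By (G2), $f^N$ is constant on $G$ and tends to this constant as $\pi_0x\to t$. The constant equals $\max_Gf$, because $G$ is a union of fibers of $\pi_N$. The functions $F\mapsto\max_Ff$ with $f\in C(K)\cap M$ generate the topology of $\exp K_M$, and (1) follows.

(2) Let $x\in G^\natural$ and $u\in G_M$. Suppose that $p^{-1}(u,\pi_Nx)$ misses $K^\natural$. By compactness, there are open neighborhoods $U$ of $u$ and $V$ of $\pi_Nx$ such that $\pi_0(p^{-1}(U\times V))$ is nowhere dense. By (1), there is a neighborhood $T$ of $t$ such that $\pi_M([x']_N)$ meets $U$ whenever $\pi_0x'\in T$. Therefore,
$$\pi_0\bigl(\pi_N^{-1}(V)\cap\pi_0^{-1}(T)\bigr)\subset\pi_0\bigl(p^{-1}(U\times V)\bigr).$$
This contradicts $x\in K^\natural$. The remaining assertions follow by lifting product measures and applying $h_M$ and $h_N$. ∎

Let $\mathcal C\subset\exp K$ be the closure of the family of fibers of $p$ that are disjoint from $G$. Let $\mathcal C^\natural\subset\mathcal C$ be the closure of the family of fibers of $p$ that meet $K^\natural\setminus G$. The mapping $p$ is constant on each $C\in\mathcal C$, so it induces a continuous mapping $p\colon\mathcal C\to K_M\times K_N$. By Lemma 2.3(1), $K^\natural\setminus G$ is dense in $K^\natural$. Hence Lemma 4.1(2) gives
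$$G_M\times E\subset p(\mathcal C^\natural).\tag{4.2}$$

For $f\in C(L)$ and $F\in\exp K$, set
$$\operatorname{osc}(f,F)=\max\{\tilde s(f)-\tilde s'(f):s,s'\in P(F)\}.$$
This function is continuous and increasing in $F$. If $f\in M$, then it is a continuous function of $\pi_M(F)$. For an $M_0$-basic set $O\subset L$, let $C_O$ be the set of continuous functions $L\to[0,1]$ vanishing outside $O$.

Let $S\subset L_0$ be the set of points having more than one preimage in $L_M$. Since $L_M$ is metrizable, $S$ is an $F_\sigma$-set. We treat the parts of $\mu$ on $S$ and outside $S$ separately.

**Lemma 4.2.** *Let $A\subset S$ be a Borel set with $\mu(A)>0$. Then there are $s,s'\in\Lambda$ such that*
$$q(s)=q(s'),\qquad p(\tilde s|_A)\ne p(\tilde s'|_A).$$
*Moreover, each of the sets $G_M$ and $E$ has at least two points.*

*Proof.* Embed $L_M$ in $[0,1]^\omega$ and take the lexicographically least and greatest points of the fibers over $L_0$. This gives Borel sections $\sigma_0,\sigma_1\colon L_0\to L_M$ that differ at every point of $S$. The measures $\alpha_i=\sigma_i\mu$ belong to $\pi_Mh(\Phi)$, and their parts over $A$ are mutually singular.

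We claim that there are $\lambda_0,\lambda_1\in\pi_Nh(\Lambda)$ with $\lambda_0|_A\ne\lambda_1|_A$. Take a rational $\varepsilon$ with $0<\varepsilon<\mu(A)/2$ and an $M_0$-basic set $O$ with $\mu(O\triangle A)<\varepsilon$. Since $\mu(O\cap A)>\varepsilon$, regularity and the density of $C(L)\cap M$ in $C(L_M)$ give $f\in C_O\cap M$ with $\alpha_0(f)-\alpha_1(f)>\varepsilon$. Thus $\operatorname{osc}(f,G)>\varepsilon$. By Lemma 4.1(1), there is an $M_0$-basic set $V\supset G$ such that
$$\operatorname{osc}(f,[x]_{M_0})\ge\operatorname{osc}(f,[x]_N)>\varepsilon\qquad(x\in V).$$
The parameters $O$, $V$, $\varepsilon$, and $M_0$ belong to $N$. By elementarity, there is $g\in C_O\cap N$ such that $\operatorname{osc}(g,[x]_{M_0})>\varepsilon$ for all $x\in V$.

Let $F$ be a closed neighborhood of $G^\natural$. The compact set $G\setminus\operatorname{Int}F$ has an open neighborhood $W$ with nowhere dense image in $K_0$. All fibers of $\pi_0$ over points near $t$ lie in $F\cup W$, and some of them, over points arbitrarily near $t$, miss $W$. Hence $F\supset[x]_{M_0}$ for some $x\in V$, and $\operatorname{osc}(g,F)>\varepsilon$. It follows that $\operatorname{osc}(g,G^\natural)\ge\varepsilon$.

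If all measures in $\pi_Nh(\Lambda)$ coincided over $A$, this oscillation would be at most $\mu(O\setminus A)<\varepsilon$. The claim is proved. In particular, neither $P(G_M)$ nor $P(E)$ is a singleton.

By Lemma 4.1(2), there are $\nu_{ij}\in h(\Lambda)$ with marginals $\alpha_i$ and $\lambda_j$. Define $s,s'\in\Lambda$ by
$$\tilde s=\tfrac12(\nu_{00}+\nu_{11}),\qquad\tilde s'=\tfrac12(\nu_{01}+\nu_{10}).$$
Then $q(s)=q(s')$. The restrictions of $p\tilde s$ and $p\tilde s'$ to $\sigma_0(A)\times L_N$ have distinct second marginals, namely $\frac12\lambda_0|_A$ and $\frac12\lambda_1|_A$. ∎

Call a Borel set $A\subset L_0$ *invisible* if $\mu(A)>0$ and $\mu(A\cap S)=0$.

**Lemma 4.3.** *Let $L_0=A\cup B$ be a Borel partition. If $A$ is invisible, then there is $C\in\mathcal C$ such that $p(C)\in G_M\times E$ and $P(C)$ is not $B$-determined. If both $A$ and $B$ are invisible, then $C$ can be chosen so that $P(C)$ is neither $A$-determined nor $B$-determined.*

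*Proof.* Fix $a\in E$ and $s\in P(K)$ with $\pi_Ns=\delta_a$. The weight of $P(L_N)$ is at most $\omega_1$, and all points of $P(L)$ have larger character. Hence no fiber of $P(L)\to P(L_N)$ is a singleton. Applying this to $\tilde s|_A/\mu(A)$, we find $s'\ne s$ with
$$\pi_Ns'=\delta_a,\qquad\tilde s'|_B=\tilde s|_B.$$
Let $m$ be the mass of $(\tilde s'-\tilde s)^+$. Take a rational $\varepsilon$ with $0<\varepsilon<m/2$ and an $M_0$-basic set $O$ with $\mu(O\triangle A)<\varepsilon$. Then $(\tilde s'-\tilde s)^+(O)>\varepsilon$, so there is $f\in C_O$ with
$$\tilde s'(f)-\tilde s(f)>\varepsilon.\tag{4.3}$$

Call an $N$-basic set $V\subset K$ *split* if there is $g\in C_O$ such that $\operatorname{osc}(g,[x]_N)\ge\varepsilon$ for all $x\in V$. The $N$-basic sets that either are split or contain no nonempty split set form a dense family in $M$. By (G2), this family has a member $V\in M_0$ containing $G$.

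If $V$ were split, a witness $g$ could be found in $M$, and then $\operatorname{osc}(g,G)\ge\varepsilon$. But all measures in $\pi_Mh(\Phi)$ coincide over $L_0\setminus S$, whence $\operatorname{osc}(g,G)\le\mu(O\cap S)<\varepsilon$. Thus $V$ contains no nonempty split set. In particular, the open set
$$\{b\in K_N:\operatorname{osc}(f,\pi_N^{-1}(b))<\varepsilon\}\tag{4.4}$$
is dense in a neighborhood of $a$.

Since $a\in E$, it lies in the closure of the open set $\pi_N(K\setminus G)$. Hence there is a net $(x_i)$ in $K\setminus G$ such that the points $\pi_Nx_i$ belong to (4.4) and converge to $a$. Let $C$ be a cluster point of the fibers of $p$ through the $x_i$. Then $C\in\mathcal C$, $p(C)\in G_M\times\{a\}$, and $\operatorname{osc}(f,C)\le\varepsilon$.

Let $d\in P(C)$. The measures $s*d$ and $s'*d$ have the same marginals as $d$. For $\pi_N$, this holds because $s$, $s'$, and $d$ all project to $\delta_a$. For $\pi_M$, it holds because $A$ is invisible. If $P(C)$ were $B$-determined, it would therefore contain both $s*d$ and $s'*d$. Then (4.3) would give $\operatorname{osc}(f,C)>\varepsilon$, a contradiction.

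If $B$ is also invisible, construct the set (4.4) for $B$ with the same point $a$, and choose the points $\pi_Nx_i$ in the intersection of the two open sets. ∎

## 5. Indecomposability of Sets of Couplings

For measures $\xi$ on $G_M$ and $\eta$ on $E$ of equal mass, let $R(\xi,\eta)$ be the set of measures on $K$ with marginals $\xi$ and $\eta$. Its elements are concentrated on $G$. By Lemma 4.1(2), every coupling of $\xi$ and $\eta$ equals $ps$ for some $s\in R(\xi,\eta)$.

Fix a Borel partition $L_0=A\cup B$ and measures $\xi\in P(G_M)$ and $\eta\in P(E)$. Set
$$J=R(\xi,\eta),\qquad\Omega=G_M\times E,\qquad\gamma=\xi\times\eta.$$
A measure $\rho$ is said to be *admissible* if it is an extreme point of the compact convex set $\{\rho\in P(\mathcal C):p\rho=\gamma\}$. Admissible measures exist by (4.2). Functions on $\Omega$ act on measures on $G$ and on $p^{-1}(\Omega)\subset\mathcal C$ through composition with $p$; we extend them by zero outside $\Omega$.

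**Lemma 5.1.** *Let $\rho$ be admissible. There is an affine mapping $s\mapsto\varphi_s$ of $J$ into the positive cone of $L_1(\gamma)$ such that $\varphi_s\gamma\le ps$ and the following holds. If $\varphi\ge0$ is bounded and the marginals $\xi',\eta'$ of $\varphi\gamma$ satisfy $\xi'\le\xi$ and $\eta'\le\eta$, then*
$$H(\varphi):=\{s\in J:\varphi_s\ge\varphi\}=D(\varphi\rho)+R(\xi-\xi',\eta-\eta'),\tag{5.1}$$
*and this set is a limit fiber. If $\xi'=\xi$ and $\eta'=\eta$, then all $s\in H(\varphi)$ satisfy $\varphi_s=\varphi$ and $ps=\varphi\gamma$.*

*Proof.* Every function in $L_1(\rho)$ factors through $p$ almost everywhere (this is Douglas's argument [7]). Indeed, otherwise the Hahn–Banach theorem gives a nonzero $\psi\in L_\infty(\rho)$ with $|\psi|\le1$ and $p((1\pm\psi)\rho)=\gamma$, contrary to extremality. Hence a measure absolutely continuous with respect to $\rho$ is determined by its image under $p$.

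The set $D(\rho)$ is closed under countable convex combinations. Therefore, the measures absolutely continuous with respect to some member of $D(\rho)$ form the positive cone of a band in the lattice of signed measures on $K$. Let $s^\rho$ be the projection of $s$ onto this band. Since $pd=\gamma$ for $d\in D(\rho)$, we can define $\varphi_s$ by $ps^\rho=\varphi_s\gamma$. This mapping is affine, and $\varphi_s\gamma\le ps$.

To prove (5.1), we show that $\varphi_s\ge\varphi$ if and only if $s$ dominates a member of $D(\varphi\rho)$. It follows from the definition that $D(\varphi\rho)=\varphi D(\rho)$. So if $s\ge d\in D(\varphi\rho)$, then $s^\rho\ge d$ and $\varphi_s\ge\varphi$.

Conversely, suppose that $\varphi_s\ge\varphi$. Write $s^\rho=gd$, where $d$ is the second marginal of a measure $\kappa$ on $\Gamma$ with first marginal $\rho$. Let $\kappa'=g(x)\kappa$. The first marginal of $\kappa'$ is absolutely continuous with respect to $\rho$ and has image $\varphi_s\gamma$. Hence it equals $\varphi_s\rho$. With the convention $0/0=0$, the measure $(\varphi/\varphi_s)\kappa'$ has first marginal $\varphi\rho$ and second marginal at most $s$. This proves (5.1).

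The measure $\varphi\rho$ is concentrated on sets $C\subset G$. Each of them is a limit of fibers of $p$ whose images in $K_0$ differ from $t$ and tend to $t$. Hence $\varphi\rho$ is a limit of measures $\rho_i=\sum_jc_j\delta_{F_j}$ of the same mass, where the $F_j$ are finitely many fibers of $p$ lying over distinct points of $K_0\setminus\{t\}$.

Both marginals of a measure can be restricted to the preimage of any of these points. It follows that
$$D(\rho_i)+R(\xi-\xi',\eta-\eta')=\sum_jc_jP(F_j)+R(\xi-\xi',\eta-\eta')$$
is an entire fiber of $q$. By Lemma 2.2, these fibers converge to (5.1).

The last assertion follows by comparing masses in $\varphi\gamma\le\varphi_s\gamma\le ps$. ∎

**Corollary 5.2.** *Suppose that $\xi$ and $\eta$ have finite supports, $w$ is an atom of $\gamma$, and $C\in\mathcal C$ satisfies $p(C)=w$. Then*
$$\{s\in J:s(C)\ge\gamma(\{w\})\}$$
*is a limit fiber containing $D(\rho)$ for some admissible $\rho$. It is $A$-determined or $B$-determined.*

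*Proof.* For each atom $v$ of $\gamma$, choose $C_v\in\mathcal C$ over $v$, with $C_w=C$. The measure $\rho=\sum_v\gamma(\{v\})\delta_{C_v}$ is admissible, and the set in question is $H(1_{\{w\}})$. Apply Lemma 3.2 to any $o\in H(1)=D(\rho)$. The atom $w$ lies in $W_A$ or in $W_B$, so (D3) applies. ∎

**Theorem 5.3.** *Suppose that neither $\xi$ nor $\eta$ is a Dirac measure. Then either $D(\rho)$ is $A$-determined for all admissible $\rho$, or $D(\rho)$ is $B$-determined for all admissible $\rho$.*

*Proof.* Fix an admissible $\rho$ and use the notation of Lemma 5.1. Choose two-valued Borel functions $f_0$ on $G_M$ and $g_0$ on $E$ that vanish nowhere, are bounded by $1$ in absolute value, and satisfy $\xi(f_0)=\eta(g_0)=0$. Let $\psi_0=f_0\otimes g_0$ and $b=\min|\psi_0|$. By Lemma 5.1, both functions $1\pm\psi_0$ occur as $\varphi_s$ with $s\in J$. Therefore,
$$H(c1_W)\ne J\quad\text{whenever }\gamma(W)>0\text{ and }c>1-b.\tag{5.2}$$

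Let $\Psi$ be the set of functions $\psi=f\otimes g$ with $\|\psi\|_\infty<b$, where $f$ and $g$ are bounded Borel functions of mean zero. For $\psi\in\Psi$, apply Lemma 3.2 to a point of $H(1+\psi)$. We obtain a partition $\Omega=W_A^\psi\cup W_B^\psi$. Write $W_A=W_A^0$ and $W_B=W_B^0$.

Let $W$ be either $W_A^\psi\cap W_B$ or $W_B^\psi\cap W_A$. The limit fiber $H((1-\|\psi\|_\infty)1_W)$ contains an $A$-determined set and a $B$-determined set. It equals $J$ by (D3) and (D2), so $\gamma(W)=0$ by (5.2). Thus the partition does not depend on $\psi$, up to null sets.

By (D1), the sets $H((1+\psi)1_{W_A})$ and $H(1_{W_B})$ have a common point $s$. Then $ps\ge(1+\psi1_{W_A})\gamma$. Hence both marginals of the signed measure $\psi1_{W_A}\gamma$ are nonpositive. Replacing $\psi$ by $-\psi$, we see that they vanish.

Take for $\psi$ a small multiple of $f_0\otimes g$, and integrate $f/f_0$ against the first marginal. This gives
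$$\int_{W_A}f\otimes g\,d\gamma=0$$
for all bounded Borel $f$ and $g$ with $\eta(g)=0$. By symmetry, the same holds if $\xi(f)=0$. Therefore, for arbitrary bounded $f$ and $g$, this integral equals $\gamma(W_A)\xi(f)\eta(g)$. In other words, $1_{W_A}\gamma=\gamma(W_A)\gamma$, so $\gamma(W_A)\in\{0,1\}$.

Suppose, for definiteness, that $\gamma(W_A)=1$. Then $H(1+\psi)$ is $A$-determined for all $\psi\in\Psi$; in particular, so is $D(\rho)=H(1)$. Let $\rho'$ be another admissible measure. By what we have proved, $D(\rho')$ is $A$-determined or $B$-determined. It misses $H(1+\psi)$ for nonzero $\psi\in\Psi$, because the images of these sets under $p$ are $\gamma$ and $(1+\psi)\gamma$. By (D1), $D(\rho')$ must be $A$-determined. ∎

The next lemma compares couplings on the side of $K$ with those on the side of $L$.

**Lemma 5.4.** *There is an admissible $\rho$ such that $p\tilde s$ is the same for all $s\in D(\rho)$.*

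*Proof.* By (4.2), the set $\mathcal R=\{\rho\in P(\mathcal C^\natural):p\rho=\gamma\}$ is nonempty. It is a closed face of $\{\rho\in P(\mathcal C):p\rho=\gamma\}$. Well-order $C(K)$ and minimize the continuous affine functionals (2.1) on $\mathcal R$ one after another, taking intersections at limit stages. Let $\rho$ be an extreme point of the resulting nonempty closed face. Then $\rho$ is admissible, and
$$\rho'\in\mathcal R,\quad D(\rho')\subset D(\rho)\quad\Longrightarrow\quad D(\rho')=D(\rho).\tag{5.3}$$

Call a measure on $K$ or $L$ *simple* if its support is finite and $\pi_0$ is injective on the support. Let $Q_K$ be the set of simple probability measures supported in $K^\natural\setminus G$. Let $Q_L$ be the preimage under $h$ of the set of simple probability measures supported in $L^\natural$. By Lemma 2.3(1) and (4.1), both sets are dense subsets of $P(K^\natural)$.

The approximation in the proof of Lemma 5.1 shows that $D(\rho)$ is a limit of fibers meeting $P(K^\natural)$. By Lemma 2.1, it contains a limit $H$ of fibers meeting $Q_L$. The marginals of a simple measure determine its image under $p$. Hence the continuous mapping $s\mapsto p\tilde s$ is constant on each of these fibers, and therefore on $H$.

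By Lemma 2.1 again, $H$ contains a limit $H'$ of fibers meeting $Q_K$. These fibers have the form $D(\rho_i)$ with $\rho_i\in P(\mathcal C^\natural)$. By Lemma 2.2, $H'=D(\rho')$ for some $\rho'\in P(\mathcal C^\natural)$. Since $H'\subset D(\rho)$, we have $p\rho'=\gamma$. Now (5.3) gives $H'=H=D(\rho)$. ∎

**Corollary 5.5.** *Suppose that neither $\xi$ nor $\eta$ is a Dirac measure and that $p(\tilde s|_A)\ne p(\tilde s'|_A)$ for some $s,s'\in J$. Then, for every admissible $\rho$, the set $D(\rho)$ is $A$-determined and is not $B$-determined.*

*Proof.* Take $\rho$ from Lemma 5.4 and $d\in D(\rho)$. The measures $s*d$ and $s'*d$ cannot both belong to $D(\rho)$, so this set is not $B$-determined. By Theorem 5.3, the sets $D(\rho)$ are $A$-determined for all admissible $\rho$. They differ from $J$ by (5.2), so none of them is $B$-determined by (D2). ∎

## 6. Proofs of the Main Results

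*Proof of Theorem 1.2.* The hypothesis passes from $P(K)$ to $P(L)$, so by symmetry it suffices to prove that $h(K)\subset L$. Suppose not, and use the construction of Section 4. There are three cases, according to the restriction of $\mu$ to $S$.

*Case 1: $\mu(S)=0$.* By (G1), there is a Borel partition $L_0=A\cup B$ into sets of positive measure. Both sets are invisible. Lemma 4.3 gives $C\in\mathcal C$ with $p(C)=(u,a)\in G_M\times E$ such that $P(C)$ is neither $A$-determined nor $B$-determined. This contradicts Corollary 5.2 for $\xi=\delta_u$ and $\eta=\delta_a$.

*Case 2: $\mu|_S$ is nonzero and is not concentrated at one point.* Choose a Borel partition with $\mu(A\cap S)>0$ and $\mu(B\cap S)>0$. Applying Lemma 4.2 to these two sets, we obtain pairs $s_A,s_A'$ and $s_B,s_B'$ in $\Lambda$. By Lemmas 4.2 and 4.1(2), there is $z\in\Lambda$ neither of whose marginals is a Dirac measure. For small $\varepsilon>0$, the same is true of
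$$s=h^{-1}\bigl((1-2\varepsilon)\tilde z+\varepsilon\tilde s_A+\varepsilon\tilde s_B\bigr)\in\Lambda.$$
Let $J$ be the fiber containing $s$. Replacing $s_A$ by $s_A'$ keeps the measure in $J$ and changes $p(\tilde s|_A)$. Replacing $s_B$ by $s_B'$ keeps it in $J$ and changes $p(\tilde s|_B)$. Thus Corollary 5.5 applies to both $A$ and $B$, which is a contradiction.

*Case 3: $\mu|_S$ is a positive multiple of $\delta_r$.* Let $B=\{r\}$ and $A=L_0\setminus\{r\}$. By (G1), $A$ is invisible. By Lemma 4.3, there is $C\in\mathcal C$ with $p(C)=(u,a)\in G_M\times E$ such that $P(C)$ is not $B$-determined.

Consider the sets
$$X_1=\pi_M(\pi_0^{-1}(r))\subset L_M,\qquad X_2=\pi_N(L^\natural\cap\pi_0^{-1}(r))\subset L_N.$$
Lemma 4.2, applied to $\{r\}$, gives two distinct measures on $X_1\times X_2$ with the same marginals. Hence each $X_k$ has at least two points. Lemma 4.1(2), applied to marginals whose parts over $r$ are concentrated at single points, gives $X_1\times X_2\subset p(L)$.

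The measures $\xi\in P(G_M)$ for which $h_M(\xi)|_B$ is not concentrated at one point form a nonempty set. This set is open, because restriction is continuous on measures lying over $\mu$, as in Lemma 3.1. The same is true of the measures $\eta\in P(E)$ for which $h_N(\eta)|_B$ is not concentrated at one point.

Choose $\xi$ and $\eta$ in these open sets so that they have finite supports, are not Dirac measures, and have atoms at $u$ and $a$, respectively. The measures $h_M(\xi)|_B$ and $h_N(\eta)|_B$ have two distinct couplings on $X_1\times X_2$, and both lift to $L$. By Corollary 5.5 with $A$ and $B$ interchanged, $D(\rho)$ is $B$-determined for every $\rho$ admissible for $(\xi,\eta)$.

For $\tau\in[0,1]$, set
$$\xi_\tau=(1-\tau)\delta_u+\tau\xi,\qquad\eta_\tau=(1-\tau)\delta_a+\tau\eta,\qquad c_\tau=\xi_\tau(\{u\})\,\eta_\tau(\{a\}),$$
and let $J_\tau=R(\xi_\tau,\eta_\tau)$. Consider
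$$H_\tau=\{s\in J_\tau:s(C)\ge c_\tau\}=c_\tau P(C)+R(\xi_\tau-c_\tau\delta_u,\ \eta_\tau-c_\tau\delta_a).$$
We have $H_\tau\ne J_\tau$ for all $\tau$. For $\tau=0$, this holds because $H_0=P(C)$ is not $B$-determined. For $\tau>0$, some coupling of $\xi_\tau$ and $\eta_\tau$ gives $(u,a)$ mass less than $c_\tau$. By Corollary 5.2 and (D2), each $H_\tau$ is determined by exactly one of $A$ and $B$. The set $H_0$ is $A$-determined. The set $H_1$ is $B$-determined by Corollary 5.2 and (D3).

Both $J_\tau$ and $H_\tau$ depend continuously on $\tau$. Indeed, for marginals supported on fixed finite sets, $R$ is continuous even in the Hausdorff metric of the variation norm. To pass from $s\in R(\xi',\eta')$ to $R(\xi'',\eta'')$, multiply $s$ by
$$\min(1,\xi''/\xi')\otimes\min(1,\eta''/\eta').$$
This removes mass at most $\|\xi'-\xi''\|+\|\eta'-\eta''\|$. Then add a measure with the missing marginals.

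The operation $*$ is continuous on $\Phi\times\Phi$. Hence the sets
$$\{\tau:H_\tau*J_\tau=H_\tau\},\qquad\{\tau:J_\tau*H_\tau=H_\tau\}$$
are closed. They are nonempty and partition $[0,1]$, which is impossible. ∎

*Proof of Theorem 1.3.* Let $K$ be a compact $F$-space without isolated points. We apply Section 3 with a single countable model $M=N=M_0$. The fibers of $q$ are then those of $P(K)\to P(K_0)$.

We first show that *every fiber properly contains a limit fiber*. Let $\nu\in P(K_0)$. Since $K_0$ is metrizable and has no isolated points, there is a closed nowhere dense set $Q\subset K_0$ with $\nu(Q)>\frac12$. Choose disjoint finite sets $Q_n\subset K_0\setminus Q$ converging to $Q$ in the Hausdorff metric. The unions of the $Q_n$ over odd and over even $n$ are separated, so they have disjoint open neighborhoods $U_1$ and $U_2$. We have $Q\subset\overline{U_1}\cap\overline{U_2}$.

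The closures $F_k$ of the cozero sets $\pi_0^{-1}(U_k)$ are disjoint. For each $k$, the measure $\nu$ is a limit of measures giving $U_k$ mass at least $\nu(Q)$. A cluster point of their fibers is a limit fiber over $\nu$ all of whose elements give $F_k$ mass greater than $\frac12$. These two limit fibers are disjoint, which proves the assertion.

This property is preserved by $h$, and it is all that we use below. So it again suffices to prove that $h(K)\subset L$. Suppose not. As in Section 4, there is $t\in K_0$ such that $\mu=h_0(\delta_t)$ is not a Dirac measure. Choose a partition $L_0=A\cup B$ with $\mu(\partial A)=0$ and $0<\mu(A)<1$. Let $G=\pi_0^{-1}(t)$ and $J=P(G)$. Let $C\subset G$ be a minimal limit fiber of $\pi_0\colon K\to K_0$, and write $C=\lim G_i$, where the $G_i$ are fibers of $\pi_0$.

For $c\in[0,1]$, the set $\{s\in J:s(C)\ge c\}$ is the limit of the fibers $cP(G_i)+(1-c)P(G)$. Apply Lemma 3.2 with a one-point space $\Omega$ and $\varphi_s=s(C)$. After interchanging $A$ and $B$ if necessary, we conclude that $P(C)$ is $B$-determined.

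Let $H\subset P(L)$ be a limit fiber properly contained in the fiber over $\mu|_A/\mu(A)$. By Lemma 3.1(1),
$$H'=h^{-1}\bigl(\mu(A)H+h(P(C))|_B\bigr)$$
is a limit fiber. It is a proper subset of $P(C)$, because $P(C)$ is $B$-determined.

Apply Lemma 2.1 to the dense set of finitely supported measures, and then Lemma 2.2. We find that $H'\supset D(\rho)$ for some probability measure $\rho$ on the space of limit fibers of $\pi_0$. Applying (2.1) to nonnegative functions vanishing on $C$, we see that all members of the support of $\rho$ are contained in $C$. By the minimality of $C$, we have $\rho=\delta_C$. Thus $H'\supset P(C)$, a contradiction. ∎

*Proof of Corollary 1.4.* Suppose that $\chi(\mu,P(K))\le\omega_1$. A local base at $\mu$ can be defined by at most $\omega_1$ continuous functions on $K$. Hence there is a continuous surjection $\pi\colon K\to Y$ onto a compact space of weight at most $\omega_1$ such that $\mu$ is the only lift of $\pi\mu$.

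Let $x\in\operatorname{supp}\mu$, and let $W$ be an open neighborhood of $x$. Then $\pi(K\setminus W)\ne Y$, since otherwise $\pi\mu$ would have a lift vanishing on $W$. So $W$ contains the preimage of a nonempty member of a fixed base of $Y$. Thus $\pi\chi(x,K)\le\omega_1$, and the first assertion follows from Theorem 1.2.

In a product as in (1), any $\omega_1$ basic open sets leave some coordinate unrestricted, so they cannot form a local $\pi$-base. In an infinite compact group, the $\pi$-character equals the weight (see [1, Section 5.2]). ∎

*Proof of Corollary 1.5.* All points of $P(K)$ have the same character. If it exceeds $\omega_1$, then $K$ is infinite and, by Theorem 1.2, no homeomorphism of $P(K)$ takes a Dirac measure to a measure with two atoms. This contradicts homogeneity. ∎

*Proof of Corollary 1.6.* By [13], $\beta P(X)=P(\beta X)$ whenever $P(X)$ is pseudocompact. This gives (1). If $P(Y)$ is homeomorphic to $P(X)$, then it is also pseudocompact. Hence any homeomorphism $P(X)\to P(Y)$ extends to a homeomorphism $P(\beta X)\to P(\beta Y)$, which maps $\beta X$ onto $\beta Y$. Since $P(X)\cap\beta X=X$ and $P(Y)\cap\beta Y=Y$, assertion (2) follows. ∎
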